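\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Con}[Def]{Construction}
\newtheorem*{Theo*}{Theorem}
\newtheorem*{Cor*}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lann}{l.ann}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
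\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Lot}{\otimes^{\mathrm L}_\Lambda}

\title{The centre of a noetherian $3$-preprojective algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a $2$-representation infinite algebra over an algebraically closed field, and suppose that its $3$-preprojective algebra $\Pi$ is noetherian of Gelfand--Kirillov dimension $3$. We show that either $\Lambda$ is $2$-representation tame, or the centre of $\Pi$ is a polynomial ring in one element $g$ of degree $1$. In the second case, $g$ cuts out a curve which carries all non-exceptional simple $2$-regular modules. This extends the canonical normal element of Artin, Tate and Van den Bergh to arbitrary quivers, and the proof uses no classification. We first show, using Chern classes, that every curve on the noncommutative surface of $\Pi$ contains a point. We then obtain $g$ from a trace on a derived Quot scheme of points. As a consequence, tameness is often forced by the Cartan matrix alone, for instance on the McKay quivers of six exceptional subgroups of $\SL_3(\mathbb C)$.
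\end{abstract}

\maketitle

\section{Introduction}
A representation infinite hereditary algebra is tame precisely when its preprojective algebra is noetherian \cite{BGL}. Over $\mathbb C$, the McKay correspondence then matches these preprojective algebras with the finite subgroups of $\SL_2(\mathbb C)$. Herschend, Iyama and Oppermann \cite{HIO} call an $n$-representation infinite algebra \emph{$n$-representation tame} if its higher preprojective algebra is a finite module over a noetherian centre. For $n=2$, Dramburg and Gasanova \cite{DG1,DG2} and Dramburg \cite{Dra} study which finite subgroups of $\SL_3(\mathbb C)$ give rise to such algebras, by finding cuts of their McKay quivers.

For $n=2$, however, a noetherian preprojective algebra need not come from a tame algebra. The McKay quiver of the scalar subgroup of order $3$ carries the polynomial ring, but also the Sklyanin algebras, which in general satisfy no polynomial identity. A higher version of the theory of tame hereditary algebras therefore has to answer the following question. What do the noetherian $3$-preprojective algebras look like when they are not tame?

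For connected regular algebras generated in degree $1$, the answer is due to Artin, Tate and Van den Bergh \cite{ATV1,ATV2}. Their point modules are parametrised by a surface or by a curve of genus one, and the curve is cut out by a normal element. Similar results hold for weighted generators \cite{Ste}, for noncommutative planes and quadrics \cite{BP,VdB}, and for the del Pezzo algebras of \cite{EG}. For other quivers, see the numerical results of \cite{RR} and the families studied in \cite{GK,Lam}. These structure theorems start from a known shape of the relations. Our main theorem applies to every quiver.

\begin{Theo*}[Theorem \ref{main}]
Let $\Lambda$ be a connected $2$-representation infinite algebra over an algebraically closed field $k$, whose $3$-preprojective algebra $\Pi$ is noetherian of Gelfand--Kirillov dimension $3$. Then exactly one of the following holds.
\begin{enumerate}
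\item $\Lambda$ is $2$-representation tame.
\item $Z(\Pi)=k[g]$ for a non-zero element $g\in\Pi_1$.
\end{enumerate}
In case (2), every graded prime ideal $\fq$ with $\operatorname{GKdim}\Pi/\fq=2$ contains $g$. Moreover, $g$ annihilates every simple $2$-regular module $M$ with $\chi(M,M)\le0$, and there are infinitely many such modules.
\end{Theo*}

Here $\chi$ is the Euler form, and simple means simple among the $2$-regular modules. Geometrically, $\X=\operatorname{qgr}\Pi$ is a noncommutative del Pezzo surface, possibly with orbifold points and curves, and $\Pi_1$ consists of anticanonical sections. The theorem says that such a surface is finite over its centre or has a unique anticanonical curve. By \cite{MM}, the surfaces of noetherian Artin--Schelter regular algebras of global and Gelfand--Kirillov dimension $3$ are all of this form.

The first obstacle is that nothing in the hypotheses visibly provides a single non-zero $2$-regular module. These modules are the objects of dimension $0$ in $\X$, and we prove that they exist in abundance.

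\begin{Theo*}[Theorem \ref{points}]
Under the same hypotheses, every object of dimension $1$ in $\X$ has a non-zero quotient of dimension $0$.
\end{Theo*}

The main theorem also gives numerical criteria for tameness. The following one concerns the exceptional groups for which \cite{Dra} finds a cut.

\begin{Cor*}[Corollary \ref{mckay}]
Let $G\le\SL_3(\mathbb C)$ be of type (E), (F), (G), (J), (K) or (L). Then every noetherian Koszul $3$-Calabi--Yau algebra on the McKay quiver of $G$ is finite over its centre.
\end{Cor*}

Two ideas in the proof are borrowed. One is to express the diagonal of a moduli space as a top Chern class, as Ellingsrud and Str{\o}mme do \cite{ES}. We combine it with the observation that this class depends polynomially on a twist by the Serre functor. The other is that restriction to a curve of genus one should compare the Serre functor with the identity. This goes back to \cite{BP}, and is formalised by relative Calabi--Yau structures \cite{BD}. No such curve is given in our situation, and we replace it by a derived Quot scheme.

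\subsection{Outline}
Section \ref{prelim} collects background material, and Section \ref{surface} establishes the basic geometry of $\X$. In Section \ref{curves} we prove that points exist and that some of them move. Section \ref{generic} describes a moving point when $\Lambda$ is not tame, and Section \ref{central} builds a central element from it. We prove the main theorem and its corollaries in Section \ref{dichotomy}.

\section{Preliminaries}\label{prelim}
The field $k$ is algebraically closed of any characteristic. We use the following conventions.
\begin{enumerate}
\item Modules are right modules, ideals of $\Pi$ are graded, and $D=\Hom_k(-,k)$.
\item We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$, and $\chi=\hom-\ext^1+\ext^2$.
\item PI stands for ``satisfying a polynomial identity''.
\end{enumerate}

\subsection{Preprojective algebras and their surfaces}
Let $\Lambda$ be a connected basic finite dimensional algebra of global dimension $2$, and put $\nu_2=\nu\circ[-2]$, where $\nu$ is the derived Nakayama functor. Then $\Lambda$ is \emph{$2$-representation infinite} if $\Pi_n=\nu_2^{-n}\Lambda$ is a module for all $n\ge0$. Its preprojective algebra $\Pi=\bigoplus_{n\ge0}\Pi_n$ is generated in degrees $0$ and $1$, and is bimodule $3$-Calabi--Yau. A module $M$ is \emph{$2$-regular} if $\nu_2^nM$ is a module for all $n\in\mathbb Z$. See \cite{HIO} for these notions.

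\emph{Throughout, $\Lambda$ is $2$-representation infinite, and $\Pi$ is left and right noetherian of Gelfand--Kirillov dimension $3$.}

Let $\X$ be the category of finitely generated graded $\Pi$-modules modulo finite dimensional ones, with quotient functor $\pi$. Put $T=\pi\Pi$ and $H^i(E)=\Ext^i(T,E)$. For a graded right ideal $I$, we write $T/I=\pi(\Pi/I)$.

\begin{Theo}\cite{Min,MM}
The functor $\RHom(T,-)$ is an equivalence $\Db(\X)\to\Db(\operatorname{mod}\Lambda)$. It takes $T$ to $\Lambda$, and the degree shift $(1)$ to $\nu_2^{-1}=-\Lot\Pi_1$.
\end{Theo}

In particular, we have Serre duality
\[\Ext^i(E,F)\simeq D\Ext^{2-i}(F(1),E).\]
For all $n\in\mathbb Z$ we have $H^0(T(n))=\Pi_n$ and $H^1(T(n))=0$. If $E=\pi M$ and $n\gg0$, then $H^0(E(n))=M_n$ and $H^{>0}(E(n))=0$.

\begin{Rem}\label{PI}
The algebra $\Lambda$ is $2$-representation tame if and only if $\Pi$ is PI. Indeed, if $\Pi$ is PI, then its simple modules are finite dimensional, and have projective dimension $3$ by Calabi--Yau duality. By \cite{SZ}, a noetherian PI ring of finite global dimension whose simple modules all have the same projective dimension is integral over its centre. As $\Pi$ is affine, Shirshov's theorem and the Artin--Tate lemma show that it is finite over an affine centre.
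\end{Rem}

\subsection{Hilbert polynomials}
We identify $K_0(\X)$ with the lattice of dimension vectors of $\Lambda$, and write $\Phi$ for the action of $(1)$. By the growth hypothesis there is $m\ge1$ such that $N=\Phi^m-1$ satisfies $N^3=0$. Since $\chi$ is $\Phi$-invariant, we have
\begin{equation}\label{N}
\begin{aligned}
&\chi(Nx,y)=\chi(y,Nx)=0&&\text{if }Ny=0,\\
&\chi(Nx,y)=-\chi(x,Ny)&&\text{if }N^2y=0.
\end{aligned}
\end{equation}
The \emph{Hilbert polynomial} of $E\in\X$ is
\[P_E(n)=\sum_{j=0}^{m-1}\chi(T,E(mn+j))=r(E)\binom n2+d(E)n+c(E).\]
Its degree is the \emph{dimension} of $E$, with $\dim0=-1$. As $\Pi$ is generated in degrees $0$ and $1$, the function $\dim_kH^0(E(n))$ grows with degree $\dim E$ on every residue class modulo $m$. Hence $N^{1+\dim E}[E]=0$. If $\dim E\geq1$, then $P_{E(1)}-P_E$ has degree $\dim E-1$ and positive leading coefficient.

\begin{Def}
Let $\X_i$ be the subcategory of objects of dimension at most $i$. An object is \emph{pure} if its non-zero subobjects all have the same dimension. A non-zero object is \emph{critical} if its proper quotients have smaller dimension. A \emph{curve} is a critical object of dimension $1$, and a \emph{point} is a simple object of dimension $0$. A point $p$ is \emph{periodic} if $p(l)\simeq p$ for some $l>0$, and \emph{exceptional} if $\chi(p,p)>0$.
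\end{Def}

Every object has a finite filtration with critical factors, which can all be taken of the same dimension if the object is pure. A non-zero map between critical objects of the same dimension is injective. Comparing Hilbert polynomials, we find that $\Hom(E(n),E')=0$ for $n\gg0$ whenever $E'$ is pure of dimension $2$.

\subsection{Ideals and extension of scalars}
An ideal $\fa$ \emph{kills} $E$ if it annihilates $H^0(E(n))$ for all $n\gg0$.

\begin{Lem}\label{regular}
Let $\fq_1,\dots,\fq_s$ be prime ideals not containing $\Pi_{>0}$, and let $\Sigma$ be a finite set of periodic points.
\begin{enumerate}
\item If $\fa\supsetneq\fq_i$ is an ideal, then $\dim T/\fa<\dim T/\fq_i$.
\item There is a homogeneous $y\in\Pi$, of positive degree divisible by $m$, which is regular modulo every $\fq_i$ and satisfies $\Hom(T/y\Pi,p(n))=0$ for all $p\in\Sigma$ and $n\in\mathbb Z$. For such $y$, we have $\dim T/(\fq_i+y\Pi)=\dim T/\fq_i-1$.
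\end{enumerate}
\end{Lem}

\begin{proof}
By \cite{GS}, a prime noetherian graded ring has a graded simple artinian ring of fractions, and each of its essential graded right ideals contains a homogeneous regular element. Comparing Hilbert polynomials gives (1) and the last claim.

If $y_0$ is regular modulo $\fq_i$ and $y_1$ has the same degree, then $y_0+\lambda y_1$ is regular modulo $\fq_i$ for almost all $\lambda\in k$, since $y_0^{-1}y_1$ has finitely many eigenvalues on the ring of fractions. Powers and general linear combinations now give an element that is regular modulo all $\fq_i$. A periodic point is killed by an ideal $\fa$ with $T/\fa\in\X_0$. Being simple, it is then killed by a prime $\fq$ with $\dim T/\fq=0$. If we add $\fq$ to the list, we get $T/(\fq+y\Pi)=0$.
\end{proof}

Let $K\supseteq k$ be algebraically closed, and choose a valuation ring $k\subseteq\cO\subseteq K$ with residue field $k$. A subspace $W\subseteq U\otimes K$, with $U$ finite dimensional, \emph{specialises} to the image of $W\cap(U\otimes\cO)$ in $U$. This preserves dimensions, inclusions and graded submodules. Hence $\Pi\otimes K$ is noetherian, by an argument of de Jong \cite{ASZ}, and our hypotheses hold over $K$. Moreover, a subobject of $E_K$ specialises to a subobject of $E$ with the same class. So simple, pure and critical objects remain so over $K$. If $K$ contains the function field of a variety, then $\cO$ can be centred at any given closed point.

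A point over $K$ is \emph{constant} if it is obtained from a point over $k$. We omit base change from the notation.

\section{The surface}\label{surface}
\subsection{Purity and primeness}
The arguments here are in the spirit of \cite{ATV2}.

\begin{Rem}\label{bimodule}
Let $J$ be an ideal and $A=\pi J$. Left multiplication embeds $(\Pi/\lann J)_n$ into $\Hom(A,A(n))$. Since $J$ is finitely generated on the left, the Hilbert function of $J$ is bounded by a finite sum of shifts of that of $\Pi/\lann J$.
\end{Rem}

\begin{Pro}\label{pure}
The object $T$ is pure. We have $H^2(F)=0$ for $F\in\X_1$, and $H^1(Z)=0$ for $Z\in\X_0$.
\end{Pro}

\begin{proof}
Let $A\subseteq T$ be the largest subobject in $\X_1$. It comes from an ideal. Put $B=T/A$. Then $\Hom(A,B(n))=0$ and $\Ext^2(B,A(n))=0$ for all $n$. As in Mukai's lemma \cite{Muk}, the injective map
\[\Ext^1(A,A(n))\to\Ext^1(A,T(n))\to\Ext^2(B,T(n))\]
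factors through $\Ext^2(B,A(n))$, so $\Ext^1(A,A(n))=0$. Thus $\chi(A,A(n))\ge\hom(A,A(n))$ for all $n\in\mathbb Z$. The left side is linear on residue classes modulo $m$ and non-negative, so it is bounded. By Remark \ref{bimodule}, $A\in\X_0$.

If $A\ne0$, then its socle $A'$ also comes from an ideal, so $\Hom(A',A'(n))\ne0$ for infinitely many $n$. Hence $T$ contains a periodic point. This contradicts $H^0(T(n))=0$ for $n<0$. So $T$ is pure, and Serre duality gives $H^2(F)=0$.

If $H^1(p(-1))\ne0$ for a point $p$, then there is a non-split sequence $0\to T\to E\to p\to0$, and $E$ is pure. For $n\gg0$ we get $H^0(E(-n))=0$, and hence $H^0(p(-n))=0$. Then $\chi(T,p(-n))\le0$, although this function of $n$ is periodic and positive.
\end{proof}

\begin{Lem}\label{regularity}
Let $E$ be pure of dimension $2$, and let $d\ge0$. There is $n_0$ such that $H^1(F(n))=0$ for all $n\ge n_0$ and all quotients $F\in\X_1$ of $E$ with $d(F)\le d$.
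\end{Lem}

\begin{proof}
Let $I$ be the kernel of $E\to F$. It suffices to make $H^2(I(n))=D\Hom(I(n+1),T)$ vanish. Filter $E$ and $T$ with critical factors $E_i$ and $T_j$ of dimension $2$. Then $I$ is filtered by non-zero subobjects $I_i\subseteq E_i$ with $d(E_i/I_i)\le d$. A non-zero map $I_i(n+1)\to T_j$ is injective with cokernel in $\X_1$, which forces $d(E_i(n+1))-d\le d(T_j)$. The left side tends to infinity with $n$.
\end{proof}

\begin{Cor}\label{bounded}
\leavevmode
\begin{enumerate}
\item The classes of the curves $F$ with a given value of $d(F)$ lie in finitely many $\Phi^m$-orbits.
\item For every $E\in\X$, the function $\dim_kH^0(E(-n))$ is bounded for $n\geq0$.
\item The objects of $\X_0$ correspond to the $2$-regular modules.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Twist by a multiple of $m$ so that $0<c(F)\le d(F)$. Then there is a non-zero map $T\to F(j)$ with $0\le j<m$, and its cokernel lies in $\X_0$. By Lemma \ref{regularity} and Proposition \ref{pure}, there is $n$, depending only on $d(F)$, such that $F(mn)$ corresponds to a module of dimension at most $P_F(n)$.

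(2) This is clear for points and for critical objects of dimension $2$. If $F$ is a curve and $F'\ne0$ is the image of a map $T\to F(-n)$, then $0\le P_{F'}(n_0)\le P_{F(-n)}(n_0)$ for a fixed large $n_0$. This fails for $n\gg0$.

(3) This follows from (2) and Proposition \ref{pure}; compare \cite{HIO}.
\end{proof}

\begin{Pro}\label{prime}
For $E,E'\in\X$ we have $\ext^1(E,E'(n))=O(n)$ as $n\to\infty$, and this function is bounded if $E$ is pure of dimension $2$. The algebra $\Pi$ is prime.
\end{Pro}

\begin{proof}
By Corollary \ref{bounded}(2) and Serre duality, $\ext^2(E,T(n))$ is bounded for every $E$. Presenting $E'$ by sums of twists of $T$, we may therefore assume that $E'=T$. For $E\in\X_1$, the estimate then follows from $\chi(E,T(n))=O(n)$.

Let $E$ be pure of dimension $2$, and let $E_0$ be the common kernel of all maps $E\to T(n)$. Then $E/E_0$ embeds in a finite sum $T'$ of twists of $T$. Its group $\Ext^1(E/E_0,T(n))$ embeds in $\Ext^2(T'/(E/E_0),T(n))$, and so has bounded dimension. Since $E$ and $E/E_0$ have the same maps to $T(n)$, it follows that $\chi(E_0,T(n))=\chi(T,E_0(-n-1))$ is bounded above. If $E_0\ne0$, this function grows quadratically. So $E_0=0$, and the first claim follows.

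Let $J$ be an ideal and $A=\pi J$. For large $n$, the cokernel of $J_n\to\Hom(A,A(n))$ embeds in $\Ext^1(T/J,A(n))$. Hence $T/(J+\lann J)$ lies in $\X_1$, and lies in $\X_0$ if $T/J$ is pure of dimension $2$. If $J^2=0$, then Remark \ref{bimodule} gives $A\in\X_1$, so $J=0$. Thus $\Pi$ is semiprime.

If $\Pi$ is not prime, then there are non-zero ideals $J$ and $J'$ which are each other's annihilators. Then $J\cap J'=0$, and $T/J$ and $T/J'$ are pure of dimension $2$. So $Z=T/(J+J')$ lies in $\X_0$. As $\Ext^1(Z,T)=0$, we get $\Ext^1(Z,\pi J\oplus\pi J')=0$. Hence $Z$ is a summand of $T$, and vanishes. Thus $\Pi=J\times J'$, contradicting that $\Lambda$ is connected.
\end{proof}

Let $Q$ be the graded ring of fractions of $\Pi$. The objects of $\X_1$ are those coming from torsion modules, so $\X/\X_1$ is the category of finitely generated graded $Q$-modules. It is semisimple, and its simple objects are twists of one another.

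\subsection{Quot schemes}
\begin{Pro}\label{quot}
Let $E$ be pure of dimension $2$, and let $v$ be the class of an object of $\X_1$. For $n\gg0$, the map $F\mapsto H^0(F(n))$ identifies the quotients $E\to F$ of class $v$ with the closed points of a union $\Quot(E,v)$ of connected components of the Grassmannian of quotient modules of $H^0(E(n))$. Every irreducible component through $F$ has dimension at least $\chi(E,F)-\chi(F,F)$.
\end{Pro}

\begin{proof}
By Lemma \ref{regularity}, choose $n_0$ such that $E(n)$ and all $F(n)$ have no higher cohomology for $n\ge n_0$. The maps $H^0(E(n_0))\to H^0(F(n_0))$ form a subset of a variety. The conditions that such a map becomes surjective after applying $-\otimes_\Lambda\Pi_j$ define an increasing open cover of this subset. By quasi-compactness, one $j$ works for all $F$. For $n\geq n_0+j$, each $F$ thus gives a point of the Grassmannian.

Let $B$ be an irreducible component through such a point, and let $U$ be the module at its geometric generic point. By semicontinuity, $U\Lot\Pi_j$ is a module for all $j\ge0$. So $U\otimes_\Lambda\Pi$ is a graded quotient of $\bigoplus_{j\ge n}H^0(E(j))$ with dimension vectors $\Phi^jv$. Specialising at a closed point $b\in B$, we get a graded quotient $M$ with the same dimension vectors, where $M_n$ is the module at $b$. Then $F_b=\pi M$ is a quotient of $E$ of class $v$. The surjection $H^0(E(n))\to H^0(F_b(n))$ factors through $M_n$, so $M_n=H^0(F_b(n))$.

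Finally, let $I$ be the kernel of $E\to F$. The tangent space at $F$ is $\Hom(I,F)$, the obstructions lie in $\Ext^1(I,F)$, and $\Ext^2(I,F)=0$ by purity. This gives the dimension bound.
\end{proof}

\section{Points on curves}\label{curves}
\begin{Theo}\label{points}
The category $\X$ has no simple object of dimension $1$. Hence every object of dimension $1$ has a point as a quotient.
\end{Theo}

\begin{proof}
Suppose that $F$ is simple of dimension $1$, and put $v=[F]$. After a twist, we have $H^{>0}(F)=0$ and a surjection $T\to F$. For $n\ne0,-1$, both $\Hom(F,F(n))$ and $\Ext^2(F,F(n))$ vanish, so $\chi(F,F(n))\le0$. This function is linear on residue classes modulo $m$, and so constant on them. Thus
\begin{equation}\label{flat}
\chi(v,\Phi^lNv)=0\quad\text{for all }l,\qquad\rho:=-\chi(v,v)\ge0.
\end{equation}
Let $B$ be an irreducible component of $\Quot(T,v)$ through the point $b_0$ given by $F$. Write $F_b$ for its members and $\cV$ for the universal module.

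\emph{Step 1: $\Hom(F,F_b(j))=0=\Hom(F_b(j),F)$ for all $b\in B$ and $j\ne0$.}
Otherwise $F_b(j)$ is an extension, in some order, of $F$ and an object $Z\in\X_0$ of class $(\Phi^j-1)v$. We have $\sum_{i=0}^{m-1}[Z(ij)]=jNv$, and $\chi(F,p)=-\ext^1(F,p)$ for every point $p$. So \eqref{flat} gives $\Ext^1(F,p(l))=0$ for all $l$ and all composition factors $p$ of $Z$. By Serre duality also $\Ext^1(Z,F)=0$, and $F_b(j)\simeq F\oplus Z$.

The obstruction to deforming the quotient $F_b\to F(-j)$ along with $F_b$ lies in $\Ext^1(Z,F)=0$. So the relative Grassmannian of quotients of $\cV$ is smooth over $B$ at this point, and has an irreducible component through it which dominates $B$. As in the proof of Proposition \ref{quot}, its generic point defines a quotient of class $\Phi^{-j}v$ of the generic member of the family. Specialising at $b_0$ gives a quotient of $F$ of this class. This is impossible, since $F$ is simple.

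\emph{Step 2: a Chern class.}
For $n\ge0$, let $\mathcal K_n$ be the perfect complex on $B$ with derived fibres $\RHom(F,F_b(mn))$. Its class in $K^0(B)$ is an integral combination of the vertex components of $\cV$. The coefficients are values of $\chi(v,\Phi^{mn}(-))$ on fixed classes, and so are polynomial in $n$. For an ample class $H$ on $B$, it follows that
\[f(n)=\deg\bigl(c_{\rho+1}(-\mathcal K_n)\cdot H^{\dim B-\rho-1}\bigr)\]
is a polynomial in $n$. Here $\dim B\ge\dim_kH^0(F)+\rho$ by Proposition \ref{quot}.

For $n>0$, Step 1 and \eqref{flat} show that $\mathcal K_n[1]$ is a vector bundle of rank $\rho$. So $f(n)=0$, and hence $f=0$.

For $n=0$, Step 1 shows that $\Ext^2(F,F_b)=0$. So $\mathcal K_0$ is represented by a map of vector bundles $\mathcal E^0\to\mathcal E^1$ whose ranks differ by $\rho$. It fails to be injective exactly on the locus where $F_b\simeq F$. This locus is non-empty and is covered by the projective space of $H^0(F)$, so it has codimension at least $\rho+1$. This is the expected codimension. By \cite[Theorem 14.4]{Ful}, the class $c_{\rho+1}(\mathcal E^1-\mathcal E^0)$ is then represented by a positive cycle supported on the locus. So $f(0)>0$, a contradiction.
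\end{proof}

We next show that not all points are rigid.

\begin{Lem}\label{exceptional}
Exceptional points are periodic, and an object of $\X_1$ has only finitely many of them as quotients. Every non-exceptional point is a specialisation of a non-constant point.
\end{Lem}

\begin{proof}
If $p$ and $p'$ are points with $\chi(p,p')>0$, then $p'\simeq p$ or $p'\simeq p(-1)$. Taking $p'=p(m)$ gives periodicity.

For finiteness, it suffices to consider a curve $F$. The kernels of the surjections $F\to p$ are curves with the same value of $d$. By Corollary \ref{bounded}(1), the classes $[p]$ lie in finitely many cosets of $\mathbb ZN[F]$. If $[p]$ and $[p']$ lie in the same coset, then $\chi(p,p')=\chi(p,p)$ by \eqref{N}. So each coset contains at most two exceptional points.

Let $\chi(p,p)\le0$. An irreducible component of $\Quot(T,[p])$ through $p$ has dimension at least $\dim_kH^0(p)$. The quotients isomorphic to any one object form a set of smaller dimension. So the geometric generic member is not constant, and it is simple because it specialises to $p$.
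\end{proof}

\begin{Pro}\label{moving}
There is a non-constant point over some algebraically closed field $K\supseteq k$.
\end{Pro}

\begin{proof}
Otherwise all points are exceptional. Choose a homogeneous regular element $x$ of positive degree divisible by $m$. By Lemma \ref{exceptional}, only finitely many points are quotients of $T/x\Pi$, and they are periodic. Choose $y$ for these points as in Lemma \ref{regular}. After taking powers, $x$ and $y$ have the same degree.

Let $K$ be the algebraic closure of $k(t)$, and put $w=x+ty$. For each point $p$ over $k$, one of $x$ and $y$ acts injectively on all $H^0(p(n))$, and hence so does $w$. Thus $T/w\Pi$ has dimension $1$ and has no constant point as a quotient. Now apply Theorem \ref{points} over $K$.
\end{proof}

\section{Moving points}\label{generic}
\emph{In this section and the next, $\Pi$ is not PI, and $p$ is a non-constant point over $K$.}

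We regard $\Gamma(p)=\bigoplus_{n\ge0}H^0(p(n))$ as a $\Pi$-module over $k$. We say that $p$ \emph{contains} $E\in\X$ if $E=\pi M$ for a finitely generated graded submodule $M\subseteq\Gamma(p)$. As $p$ is not constant, it contains no non-zero object of $\X_0$. For curves, we write $F\sim F'$ if they are isomorphic in $\X/\X_0$.

\begin{Lem}\label{curve}
The point $p$ is killed by a non-zero ideal, and it contains a curve $F$. The class $[p]$ is a positive multiple of $N[F]$, and $F(e)\sim F$ for some $e>0$.
\end{Lem}

\begin{proof}
Let $F$ be a critical object of minimal dimension contained in $p$. Specialising kernels of surjections onto $p$, we obtain non-zero subobjects $F_s\subseteq F$ of class $[F]-s[p]$ for all $s\ge0$. The cokernel of a non-zero map $T(-j)\to F_s$ has smaller dimension than $F$, and so has no non-zero map to $p$. Hence $\hom(F_s,p)\le\dim_KH^0(p(j))\le c(p)$. Also $\Ext^2(F_s,p)=0$ by purity. Thus $\chi(F,p)-s\chi(p,p)\le c(p)$ for all $s$, which gives $\chi(p,p)\ge0$.

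We claim that the annihilator $\fa$ of $\Gamma(p)$ is non-zero, and that, after twisting $p$, there is $l>0$ with $\Gamma(p(l))\simeq\Gamma(p)$ as $\Pi$-modules over $k$.

If $\Ext^2(p,p)\ne0$, then $p(1)\simeq p$. So $\Pi/\fa$ embeds in a matrix ring over $K[z^{\pm1}]$, and $\fa\ne0$ because $\Pi$ is not PI.

Otherwise $\ext^1(p,p)\le1$. The $\Lambda$-modules of class $[p]$ with trivial endomorphism ring and $\ext^1\le1$ have a moduli space, which is an algebraic space of finite type and of dimension at most $1$. The modules $H^0(p(jm))$ lie over its generic points, so two of them lie over the same one. Let $C$ be the smooth projective curve with this generic point. After twisting $p$, Tsen's theorem shows that $p$ is defined over $k(C)$, and that $p(l)\simeq\gamma^*p$ for some $l>0$ and some automorphism $\gamma$ of $C$.

Choose a globally generated vector bundle $\cV_0$ of $\Lambda$-modules on $C$ with generic fibre $H^0(p)$. Let $\cV_n$ be the image of $\cV_0\otimes_\Lambda\Pi_n$ in $H^0(p(n))$. Then $\cV_l\subseteq\gamma^*\cV_0(\Delta)$ for some divisor $\Delta$. Iterating, $\cV_{nl}\subseteq(\gamma^n)^*\cV_0(\Delta_n)$ with $\deg\Delta_n=n\deg\Delta$. So $\dim H^0(C,\cV_n)=O(n)$, and the right annihilator $I$ of $H^0(p)$ satisfies $T/I\in\X_1$. The same holds for each $H^0(p(n))$, and these annihilators depend only on $n$ modulo $l$. Hence $T/\fa\in\X_1$, and $\fa\ne0$. This proves the claim.

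Since $\Pi$ is prime, $F$ is now a curve. In large degrees, $\Gamma(p)$ is spanned over $K$ by $F$. So every curve that is a subquotient of an object contained in $p$ is equivalent to $F$, and in particular $F(l)\sim F$. Finally, by Corollary \ref{bounded}(1), two of the classes $[F]-s[p]$ differ by a multiple of $N[F]$.
\end{proof}

Fix such an $F$, and take $e$ minimal. The \emph{type} of the point $p(j)$ is the residue of $j$ modulo $e$. It is well defined, because $p(j)$ contains $F(j)$. Put
\[\delta=\sum_{j=0}^{e-1}[p(-j)].\]
Since $N[F(e)]=N[F]$, we have $\Phi\delta=\delta$. By \eqref{N}, we have $\chi(p,Z)=\chi(Z,p)=0$ for every $Z$ of dimension $0$ over $K$. In particular, there are no extensions between twists of $p$ and other points. The case $e>1$ is that of an orbifold curve, and a reader may wish to assume $e=1$ at first.

\begin{Lem}\label{serre}
We have $\chi(G,\delta)=0$ for all $G\in\X_1$. Hence
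\[\cN=\{G\in\X_1\mid\Hom(G,p(j))=0\text{ for all }j\}\]
is a Serre subcategory, and $\RHom(G,p(j))=0=\RHom(p(j),G)$ for $G\in\cN$.

If $e>1$, then there is $a>0$ such that $\chi(F,p(j))$ equals $a$ for $j\equiv0$, equals $-a$ for $j\equiv-1$, and vanishes otherwise.
\end{Lem}

\begin{proof}
Let $G$ be a curve. Up to a positive factor, $\chi(G,p(j))$ is the slope of the linear function $n\mapsto\chi(G,F(j+emn))$. Unless $G\sim F(j)$ or $G\sim F(j+1)$, this function is never positive, so its slope is zero. It remains to compute $\chi(F,\delta)$. Serre duality gives $\chi(F,\delta)=\chi(\delta,F)$, while \eqref{N} gives $\chi(F,\delta)=-\chi(\delta,F)$. So it vanishes.

For $G\in\X_1$ we have $\Ext^2(G,p(j))=0$, as $p$ is not constant. So if $G\in\cN$, then $\chi(G,\delta)=0$ forces all $\Ext^1(G,p(j))$ to vanish. For $G'\subseteq G$ we get $\Ext^1(G',p(j))=0$, and $\chi(G',\delta)=0$ gives $G'\in\cN$.

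Let $e>1$. There is a non-split extension $V_2$ of $p$ by $p(-1)$, since $\Ext^2(p,p(-1))\ne0$ and $\chi(p,p(-1))=0$. If $\Ext^1(F,p(-1))=0$, then $F$ maps onto $V_2$ over $K$. Then every curve contained in $V_2$ is equivalent to $F$, which is false for $F(-1)$. As $\Hom(F,p(-1))=0$, we get $\chi(F,p(-1))<0$.
\end{proof}

\begin{Lem}\label{LV}
There are a non-zero subobject $L\subseteq T$ over $k$ and a uniserial object $V$ over $K$ with the following properties.
\begin{enumerate}
\item $V$ has composition factors $p,p(-1),\dots,p(1-e)$ from the top, and the map $\Ext^1(V,V)\to\Ext^1(V,p)$ is injective.
\item $\Ext^{>0}(L,Z)=0$ for every $Z$ of dimension $0$. We have $\Hom(L,p(j))=0$ for $j\not\equiv0$, and $\hom(L,p(j))=\ell:=\chi(L,\delta)>0$ for $j\equiv0$.
\item A quotient of $L$ over $K$ of class $\delta$, which has a twist of $p$ as a composition factor, is isomorphic to $V(j)$ for some $j\equiv0$.
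\end{enumerate}
\end{Lem}

\begin{proof}
(1) Put $V_1=p$, and suppose that $V_i$ is uniserial with factors $p,\dots,p(1-i)$. For a point $q$, we have $\chi(V_i,q)=0$, and so
\[\ext^1(V_i,q)=\hom(V_i,q)+\hom(q(1),V_i).\]
Among the twists $q$ of $p$ of non-zero type, this is non-zero only for $q\simeq p(-i)$. For $i<e$, let $V_{i+1}$ be the corresponding non-split extension. It is uniserial, since $\Ext^1(V_{i-1},p(-i))=0$. Then $V=V_e$ has no extensions by twists of $p$ of non-zero type. In particular $\Ext^1(V,\operatorname{rad}V)=0$.

(2) Consider subobjects $L\subseteq T$ such that $T/L$ is zero or pure of dimension $1$. They satisfy $\Ext^{\le1}(Z,L)=0$, and so $\Ext^{>0}(L,Z)=0$. Put $\ell_j=\hom(L,p(-j))$. Then $\sum_{j=0}^{e-1}\ell_j=\chi(T,\delta)>0$ by Lemma \ref{serre}.

Suppose that $\ell_j>0$ for some $0<j<e$. The image over $k$ of a non-zero map $L\to p(-j)$ is pure of dimension $1$, and its critical factors of dimension $1$ are equivalent to $F(-j)$. Replace $L$ by the kernel. By Lemma \ref{serre}, this lowers $\ell_j$ by a positive amount and raises $\ell_{j+1}$ by the same amount. So $\sum_{j=1}^{e-1}(e-j)\ell_j$ decreases, and the process ends with the required $L$.

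(3) Write the quotient as $Z'\oplus Z''$, where $Z'\ne0$ is the part whose composition factors are twists of $p$. The top of $Z'$ consists of points of type $0$. If $Z'$ has $s\geq1$ factors of type $0$, then $\ell=s\ell+\hom(L,Z'')$. So $Z''=0$ and $s=1$. The top of $Z'$ is thus a single point $p(j)$, and $V(j)\to p(j)$ lifts to a surjection $V(j)\to Z'$. Both objects have class $\delta$.
\end{proof}

\begin{Rem}\label{killed}
Every point, over any algebraically closed extension of $k$, is killed by a non-zero ideal. For non-constant points this is Lemma \ref{curve}. For constant points it follows from Lemma \ref{exceptional}.
\end{Rem}

\section{The central element}\label{central}
We do not know that $\Quot(L,\delta)$ has the expected dimension, so we work with its derived structure. We use only the derived moduli stack of modules \cite{TV} and Grothendieck duality for proper derived schemes \cite{GR}.

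\subsection{A trace}
Since $\Lambda$ has global dimension $2$, it is quasi-isomorphic to the dg path algebra generated by its arrows and, in degree $-1$, a minimal set of relations. So the derived stack $\mathfrak M$ of $\Lambda$-modules of class $\delta$ is the derived zero locus of the relations on the smooth stack of representations of the quiver. Its virtual dimension is $-\chi(\delta,\delta)=0$. By adjunction, its dualising complex is the line bundle
\[\bigotimes_i(\det\cV_i)^{\chi(\delta,S_i)-\chi(S_i,\delta)},\]
where the $S_i$ are the simple $\Lambda$-modules and the $\cV_i$ are the tautological bundles. Since $\Phi\delta=\delta$, this line bundle is trivial.

\begin{Con}
Note that $\delta$ is the class of an object of $\X_0$, obtained by specialisation. Fix $n$ as in Proposition \ref{quot} for $(L,\delta)$, large enough for both $k$ and $K$. Let $\cP$ be the universal module on $\mathfrak M$ twisted by $(-n)$, viewed as a family of objects of $\Db(\X)$. On the open substack where $\cW=\RHom(L,\cP)$ is a vector bundle, its total space parametrises maps from $L$ to the members of $\cP$. By Lemma \ref{LV}(2), this total space contains an open derived subscheme $X$ whose truncation is $\Quot(L,\delta)$.

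The derived scheme $X$ is proper. The map $X\to\mathfrak M$ is smooth, with relative tangent bundle $\cW$ of rank $\ell$. Hence
\[\omega_X\simeq\det\cW^\vee[\ell].\]
The tautological section of $\cW$ on $X$ vanishes nowhere. Its Koszul complex defines a map $\kappa\colon\cO_X\to\det\cW^\vee[\ell-1]=\omega_X[-1]$. Composing with the trace of Grothendieck duality, we obtain
\[\tau\colon\mathrm R\Gamma(X,\cO_X)\to k[-1].\]
\end{Con}

We have adjoint functors $i^*E=\RHom(E,\cP)^\vee$ and $i_*\mathcal G=\mathrm R\Gamma(X,\mathcal G\otimes\cP)$ between $\Db(\X)$ and the coherent complexes on $X$.

\begin{Lem}\label{torsion}
The cohomology objects of $i_*\mathcal G$ lie in $\X_1$.
\end{Lem}

\begin{proof}
We may assume that $\mathcal G$ is a coherent sheaf on an integral closed subscheme $X'$ of the truncation of $X$. By Remark \ref{killed} and Proposition \ref{prime}, a non-zero ideal kills the geometric generic member of $\cP|_{X'}$. It then annihilates the vector bundles $H^0(\cP(n))|_{X'}$ for $n\gg0$, and so it kills the cohomology objects of $i_*\mathcal G$. Now use Lemma \ref{regular}(1).
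\end{proof}

\begin{Con}
Put $\cV=\RHom(T,\cP)$. The functor $i_*i^*$ is given by the complex of $\Lambda$-bimodules $\cB=\mathrm R\Gamma(X,\cV^\vee\otimes\cV)$. Complete the unit to a triangle
\[\cB[-1]\xrightarrow{\ \partial\ }\cJ\xrightarrow{\ \alpha\ }\Lambda\longrightarrow\cB.\]
The matrix trace followed by $\tau$ defines a map of bimodule complexes $\epsilon\colon\cB\to D\Lambda[-1]$. Its restriction to $\Lambda$ is a negative extension between bimodules, and so it vanishes. Hence there is $\zeta\colon\cJ\to D\Lambda[-2]$ with $\zeta\partial=\epsilon[-1]$.

The bimodule complex $D\Lambda[-2]$ gives the functor $(-1)$. So for $E\in\X$ we obtain natural maps
\[E\xleftarrow{\ \alpha_E\ }\cJ_E\xrightarrow{\ \zeta_E\ }E(-1),\qquad\epsilon_E\colon\cB_E=i_*i^*E\to E(-1)[1].\]
Under Serre duality, $\epsilon_E$ corresponds to the functional $\tau\circ\operatorname{tr}$ on $\Ext^1(i^*E,i^*E)$. By Lemma \ref{torsion}, the map $H^0(\alpha_E)$ is invertible in $\X/\X_1$. We therefore get a natural transformation
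\[h_E=H^0(\zeta_E)\,H^0(\alpha_E)^{-1}\colon E\to E(-1)\]
of functors on $\X/\X_1$.
\end{Con}

\subsection{The pole}
We show that $h$ has a pole along $p$. In particular, it is not zero.

\begin{Pro}\label{pole}
There is no subobject $L'\subseteq L$ with $L/L'\in\cN$ such that $h_L$ is represented by a morphism $L'\to L(-1)$ in $\X$.
\end{Pro}

\begin{proof}
We base change $X$ to $K$. For $j\equiv0$, every non-zero map $L\to V(j)$ is surjective, by Lemma \ref{LV}. So the fibre of $X\to\mathfrak M$ over $V(j)$ is the projective space $\mathbb P_j$ of lines in $\Hom(L,V(j))$, and it is closed in $X$. On it, we have $\cP=V(j)\otimes\cO(1)$ and $\cW\simeq\cO(1)^{\ell}$.

\emph{Step 1: $\epsilon_L$ induces a non-zero map $\Ext^1(V,\cB_L)\to\Ext^2(V,L(-1))$.}
Let $\iota\colon\mathbb P_0\to X$ be the inclusion. We have $\iota^!\omega_X=\cO(-\ell)[\ell-1]$ and $\iota^*\omega_X=\cO(-\ell)[\ell]$. So $\iota^!\cO_X=\cO[-1]$, and the counit is a map $u\colon\iota_*\cO\to\cO_X[1]$. The restriction $\iota^*\kappa$ is the Koszul class of $\cO\to\cO(1)^\ell$, which generates $H^{\ell-1}(\mathbb P_0,\cO(-\ell))$. Hence $\tau(u(1))\ne0$.

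A linear form $f$ on $\Hom(L,V)$ gives a map
\[\iota_*\cO(-1)\xrightarrow{\ f\ }\iota_*\iota^*\cW^\vee\xrightarrow{\ u\ }\cW^\vee[1]=i^*L[1].\]
Applying $i_*$ gives $\xi_f\in\Ext^1(V,\cB_L)$. The Serre pairing of $\epsilon_L\xi_f$ with $s\in\Hom(L,V)$ is, up to sign, $f(s)\,\tau(u(1))$. This is non-zero for suitable $f$ and $s$.

\emph{Step 2: for each twist $q$ of $p$, we have $\Hom(\cB_L,q[i])=0$ for $i<0$, and $\Hom(\cB_L,q)\to\Hom(L,q)$ is bijective.}
Put $\mathcal C=\RHom(q(1),\cP)$. By Serre duality,
\[\Hom(\cB_L,q[i])\simeq D\,\mathbb H^{2-i}(X,\mathcal C\otimes\cW^\vee).\]
The complex $\mathcal C$ has no cohomology above degree $2$, and it is pulled back from the open image of $X$ in $\mathfrak M$. By Lemma \ref{LV}(3), its support there consists of finitely many of the points $V(j)$. These have automorphism group $\mathbb G_m$, which acts on $\mathcal C$ with weight $1$. As $X\to\mathfrak M$ is flat, the cohomology sheaves of $\mathcal C\otimes\cW^\vee$ are iterated extensions of sheaves $\cO_{\mathbb P_j}$. These have no higher cohomology. This proves the vanishing, and shows that $\hom(\cB_L,q)$ is $\ell$ times the length of $\mathcal H^2(\mathcal C)$ on $\mathfrak M$.

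The fibre of $\mathcal H^2(\mathcal C)$ at $Z$ is $D\Hom(Z,q)$. So this sheaf vanishes if $q$ has non-zero type, and then also $\Hom(L,q)=0$. If $q=p(j)$ has type $0$, then the sheaf is cyclic and supported at $V(j)$. By Lemma \ref{LV}(1), a non-trivial first order deformation $\tilde V$ of $V(j)$ has $\hom(\tilde V,q)=1$. So the length is $1$, and $\hom(\cB_L,q)=\ell=\hom(L,q)$. Finally, every map $L\to q$ lifts to $V(j)$. As $V(j)$ is the image under $i_*$ of a skyscraper sheaf, the map factors through $\cB_L$.

\emph{Step 3: $H^j(\cJ_L)\in\cN$ for $j>0$.}
These objects lie in $\X_1$. Suppose that $j>0$ is maximal with $H^j(\cJ_L)\notin\cN$. By Lemma \ref{serre}, there is a twist $q$ of $p$ with
\[\Hom(\cJ_L,q[-j])=\Hom(H^j(\cJ_L),q)\ne0.\]
This contradicts Step 2 and the triangle $\cJ_L\to L\to\cB_L$.

\emph{Step 4: conclusion.}
Suppose that $L'$ exists. We work in the quotient of $\Db(\X)$ by the complexes with cohomology in $\cN$. By Lemma \ref{serre}, the functor $\RHom(V,-)$ is defined on this quotient. In it, $h_L$ is a morphism $L\to L(-1)$.

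By Step 3, we may replace $\cJ_L$ by its truncation in degrees $\le0$, on which $\alpha_L$ and $\zeta_L$ factor through $H^0(\cJ_L)$. On the preimage of $L'$ in $H^0(\cJ_L)$, the maps $\zeta_L$ and $h_L\alpha_L$ agree modulo $\X_1$. They therefore agree, since $L(-1)$ is pure. Thus $\zeta_L=h_L\alpha_L$ in the quotient, and
\[\epsilon_L[-1]=\zeta_L\partial_L=h_L\alpha_L\partial_L=0.\]
This contradicts Step 1.
\end{proof}

\begin{Cor}\label{h}
There is a central unit $h\in Q_{-1}$ such that the ideal $\{a\in\Pi\mid ha\in\Pi\}$ kills $p$.
\end{Cor}

\begin{proof}
By Proposition \ref{pole}, $h_S\ne0$ for some simple object $S$ of $\X/\X_1$. Then $S\simeq S(-1)$, so $S$ is the only simple object, and the natural transformation is invertible. Thus $h=h_T$ is a unit in $Q_{-1}$, and by naturality it commutes with $Q_0$. As $Q=Q_0[h^{\pm1}]$, it is central. Since $T$ generates $\X/\X_1$, each $h_E$ is multiplication by $h$.

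Let $\fa$ be the ideal in the statement. Then $h_L$ is represented by a morphism $L\fa\to L(-1)$. So $L/L\fa\notin\cN$, and this object has a non-zero map to a twist of $p$. Hence $\fa$ kills $p$.
\end{proof}

\section{The dichotomy}\label{dichotomy}
\begin{Theo}\label{main}
Let $\Lambda$ be a connected $2$-representation infinite algebra over an algebraically closed field $k$, whose $3$-preprojective algebra $\Pi$ is noetherian of Gelfand--Kirillov dimension $3$. Then exactly one of the following holds.
\begin{enumerate}
\item $\Lambda$ is $2$-representation tame.
\item $Z(\Pi)=k[g]$ for a non-zero element $g\in\Pi_1$.
\end{enumerate}
In case (2), every graded prime ideal $\fq$ with $\operatorname{GKdim}\Pi/\fq=2$ contains $g$. Moreover, $g$ annihilates every simple $2$-regular module $M$ with $\chi(M,M)\le0$, and there are infinitely many such modules.
\end{Theo}

\begin{proof}
In case (1), the centre has Krull dimension $3$, so the two cases exclude each other. By Remark \ref{PI}, we may assume that $\Pi$ is not PI. By Proposition \ref{moving} and Corollary \ref{h}, there is a central unit $h\in Q_{-1}$. Put $g=h^{-1}$.

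\emph{Step 1: $Z(Q)=k[g^{\pm1}]$.}
Otherwise there is a central $t\in Q_0$ which is not in $k$. Then $t$ and $g$ are algebraically independent. Choose a homogeneous regular $b\in\Pi$ with $bt,bg\in\Pi$. Multiplication by $b^{2n}$ embeds $\sum_{i,j\le n}\Pi_{\le n}t^ig^j$ in $\Pi_{\le cn}$ for a constant $c$, so this space has dimension $O(n^3)$. Hence $\Pi_{\le n}$ spans a space of dimension $O(n)$ over the field $k(t,g)$. Affine algebras of linear growth are PI \cite{SSW}, so $\Pi$ is PI, a contradiction.

Consider the non-zero ideals
\[\fd=\{a\in\Pi\mid ga\in\Pi\},\qquad\fd'=g\fd=\{a\in\Pi\mid ha\in\Pi\}.\]
By Step 1, the element $h$ is independent of the non-constant point used to construct it, up to a scalar. So $\fd'$ kills every non-constant point. By Lemma \ref{exceptional}, it kills every non-exceptional point over $k$.

\emph{Step 2: a prime $\fq$ with $\dim T/\fq=1$ kills infinitely many non-exceptional points, and contains $\fd'$.}
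Every point killed by $\fq$ is a quotient of $T/\fq$, so only finitely many of them are exceptional. Suppose that the set $\Sigma$ of points killed by $\fq$ is finite. It is stable under twisting, so its members are periodic. Choose $y$ for $\fq$ and $\Sigma$ as in Lemma \ref{regular}. Then $T/(\fq+y\Pi)$ has dimension $0$, so it has a quotient in $\Sigma$. This contradicts the choice of $y$.

Thus $T/(\fq+\fd')$ has infinitely many simple quotients, and so has dimension $1$. By Lemma \ref{regular}(1), $\fd'\subseteq\fq$.

\emph{Step 3: $g\in\Pi$.}
Put $A=\pi\fd$. There is an exact sequence
\[0\to A\xrightarrow{(1,-g)}T\oplus T(1)\xrightarrow{(g,1)}E\to0,\]
where $E=\pi(g\Pi+\Pi)(1)$ is pure of dimension $2$. Apply $\Hom(-,A(n))$ for large $n$. The image of $\Hom(T\oplus T(1),A(n))$ in $\Hom(A,A(n))\supseteq\Pi_n$ is $(\fd+\fd')_n$. So $\Pi_n/(\fd+\fd')_n$ embeds in $\Ext^1(E,A(n))$, whose dimension is bounded by Proposition \ref{prime}.

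Hence no prime $\fq$ with $\dim T/\fq=1$ contains both $\fd$ and $\fd'$. By Step 2, none contains $\fd$, and so $T/\fd\in\X_0$. Then $\Ext^1(T/\fd,T(1))=0$ by Proposition \ref{pure}, and the map $g\colon A\to T(1)$ extends to $T$. This means that $g\in\Pi_1$.

Now $Z(\Pi)=k[g]$ by Step 1, and $\fd'=g\Pi$. We saw that $\fd'$ kills all non-exceptional points. The remaining claims follow from Step 2, since $T/g\Pi$ has dimension $1$.
\end{proof}

In case (2), the element $g$ is regular and commutes with the vertex idempotents $e_i$. This gives a criterion that depends only on the Cartan matrix of $\Lambda$.

\begin{Cor}\label{cartan}
If $\dim_ke_i\Pi_{n+1}e_j<\dim_ke_i\Pi_ne_j$ for some $i$, $j$ and $n$, then $\Lambda$ is $2$-representation tame. In particular, this holds if $e_i\Pi_1e_i=0$ for some $i$.
\end{Cor}

We return to the McKay quivers $Q_G$ of finite subgroups of $\SL_3(\mathbb C)$, now allowing arbitrary relations.

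\begin{Cor}\label{mckay}
Let $G\le\SL_3(\mathbb C)$ be a finite group which contains the scalar matrices of order $3$ and has no non-zero cubic invariant. Let $A=\mathbb CQ_G/I$ be noetherian, Koszul and bimodule $3$-Calabi--Yau. Then $A$ is finite over its centre. This applies to the groups of types (E), (F), (G), (J), (K) and (L).
\end{Cor}

\begin{proof}
Let $M$ be the adjacency matrix of $Q_G$. The Koszul resolution shows that the matrix Hilbert series of $A$ for the path length grading is $(1-Mt+M^{\mathrm T}t^2-t^3)^{-1}$. This is also the series of the basic algebra of $\mathbb C[x_1,x_2,x_3]\ast G$. In particular, $A$ has Gelfand--Kirillov dimension $3$.

The scalar subgroup divides the vertices into three classes, which the arrows permute cyclically. Give degree $1$ to the arrows ending in one fixed class, and degree $0$ to all others. This grading is locally finite of Gorenstein parameter $1$, so $A$ is the preprojective algebra of a $2$-representation infinite algebra by \cite[Theorem 4.35]{HIO}. At the trivial representation, the cycles of degree $1$ are those of length $3$. They span a subspace of $A$ whose dimension is that of the cubic invariants, which is zero. Now apply Corollary \ref{cartan}.

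The six exceptional groups contain the scalars of order $3$. For them, the series above shows that the dimension of the cubic invariants is one less than the number of $3$-cycles through the trivial vertex. In each of the quivers in \cite{Dra}, there is exactly one such cycle.
\end{proof}

The hypothesis on cubic invariants cannot be dropped, as the Sklyanin algebras show for the scalar group of order $3$. Finally, Theorem \ref{main} identifies the centre, but it does not classify the algebras in case (2). It would be interesting to know whether $\Pi$ can always be recovered from $\Pi/g\Pi$, as in \cite{ATV1}, and whether it always deforms to the preprojective algebra of a tame algebra.

\end{document}
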